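\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\pPr}{\widetilde{\Pr}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sat}{\mathrm{sat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\title{A Short Proof for Unique Games on Certified Small-Set Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
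Bafna, Barak, Kothari, Schramm and Steurer proved that affine unique games can be approximated in polynomial time when the constraint graph has a sum-of-squares (SoS) certificate of hypercontractivity. We give a short, self-contained proof of this theorem. We keep their rounding algorithm, but analyze it with a potential that counts satisfied edges. This removes the polynomial approximation of step functions from their proof, together with all of its error estimates.

The shorter proof also gives more. If the eigenspace of the Laplacian below $\lambda$ is certifiably hypercontractive with constant $C$, then degree-$8$ SoS finds an assignment of value $1/(8C)$ in every affine instance of value $1-\lambda/50$. A variant of the argument handles arbitrary permutation constraints.
\end{abstract}

\section{Introduction}

A unique game asks for a labeling of the vertices of a graph that obeys as many as possible of a given set of permutation constraints, one on each edge. Khot's Unique Games Conjecture \cite{Khot} asserts that over large alphabets it is NP-hard to satisfy even a small constant fraction of the constraints of a nearly satisfiable game. (A proof was recently announced in \cite{OpenAI}; nothing below depends on it.) The complementary algorithmic question is which constraint graphs make the problem easy.

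Bafna, Barak, Kothari, Schramm and Steurer \cite{BBKSS} gave a broad answer. Affine unique games are easy on any graph whose small-set expansion follows from a hypercontractive inequality with an SoS proof. Examples are the noisy hypercube and the short code graph. Their algorithm takes two lines to state, but its analysis is long, mostly because it must simulate a threshold function by a polynomial inside the SoS proof system. In this paper we show that no threshold is needed.

\subsection{Our Results}

Let $P_\lambda$ be the orthogonal projector onto the eigenvectors of the normalized Laplacian of $G=(V,E)$ with eigenvalue at most $\lambda$. Norms are taken under the stationary measure. As in \cite[Definition 4.1]{BBKSS}, the graph is \emph{$(\lambda,C,D)$-certifiably hypercontractive} if there are real polynomials $q_i$ of degree at most $D/2$ with
\begin{equation}\label{eq:cert}
C\|z\|_2^4-\|P_\lambda z\|_4^4=\sum_i q_i(z)^2\qquad\text{for all } z\in\R^V .
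\end{equation}
Top-degree terms cannot cancel in a sum of squares, so every $q_i$ has degree at most $2$. Thus $D$ plays no role.

\begin{theorem}[Affine games]\label{thm:main}
For every $\lambda\in(0,2)$ there is a deterministic polynomial-time algorithm with the following guarantee, for all $C$ and $D$. Given an affine unique games instance of value at least $1-\lambda/50$ on a $(\lambda,C,D)$-certifiably hypercontractive graph, it outputs an assignment of value at least $\frac1{8C}$.
\end{theorem}

The main theorem of \cite{BBKSS} (Theorem 1.1 there, and Theorem 4.2 in its detailed form) assumes value $1-\eps$ with $\eps\le\lambda^2/100$, and obtains value $\eps\lambda^4/(64C)$. Theorem~\ref{thm:main} implies it, because for such $\eps$ and $\lambda<2$,
\[
\eps\le\frac{\lambda}{50}\qquad\text{and}\qquad \frac{\eps\lambda^4}{64C}\le\frac{1}{100C}.
\]
The SoS degree also drops, from $D+\tilde O(C/\eps\lambda^4)$ to $8$. One further page removes the assumption that the constraints are affine.

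\begin{theorem}[General games]\label{thm:general}
Theorem~\ref{thm:main} holds for arbitrary unique games instances, with $\frac{3}{32C}$ in place of $\frac1{8C}$.
\end{theorem}

We do not treat the separate result of \cite{BBKSS} on Johnson graphs, which are not small-set expanders.

\subsection{Comparison with prior work}

\paragraph{The original proof}
Three ideas below come from \cite{BBKSS}: taking two independent samples from a pseudodistribution, partitioning the vertices by the shift between the samples, and rounding after conditioning on one vertex. Their proof discards the vertices of low local value, using a polynomial that approximates a step function. It then needs SoS versions of Markov's inequality and the union bound for this polynomial, an expansion certificate with error terms for non-Boolean functions, five claims to control the resulting expression, a second potential, and a symmetrization step. We use none of these, and we quote no lemma from that paper.

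\paragraph{Later work}
Bafna, Hopkins, Kaufman and Lovett \cite{BHKL} carry the method to walks on high-dimensional expanders, keeping the approximate potential. Bafna and Minzer \cite{BM} extend it to globally hypercontractive graphs by adding a step that removes global correlations. Both papers treat affine games, and \cite{BM} raises the case of general constraints as an open direction for its graphs. We know of no earlier simplification of the proof in \cite{BBKSS}, and no earlier proof of Theorem~\ref{thm:general}.

\paragraph{Other ingredients}
The link between hypercontractivity and small-set expansion goes back to \cite{KKL}, and was brought into SoS in \cite{BBH}. Our identity \eqref{eq:identity} does the job of H\"older's inequality in that argument. Rounding by conditioning was developed in \cite{BRS}. The sweep over marginal probabilities in Section~\ref{sec:general} is in the spirit of correlated sampling \cite{KT} and of the unique games rounding of \cite{CMM}.

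\section*{Organization}

Section~\ref{sec:overview} explains the idea. Section~\ref{sec:round} shows that the rounded value is at least our potential, and Section~\ref{sec:sse} shows that the potential is large. Together they prove Theorem~\ref{thm:main}. Section~\ref{sec:general}, which is not needed for that theorem, treats general games. Appendix~\ref{app:sos} recalls why the relaxation can be solved in polynomial time.

\section*{Preliminaries and Notation}

Graphs are undirected and weighted, and may have loops. We write $(u,v)\sim E$ for a random edge with a random orientation, $\pi$ for the law of $u$, and $v\sim u$ for the law of $v$ given $u$. We set $\langle y,z\rangle=\E_{u\sim\pi}y(u)z(u)$ and $\|z\|_p^p=\E_{u\sim\pi}|z(u)|^p$. The normalized Laplacian $L$ is positive semidefinite, and $\langle z,Lz\rangle=\|z\|_2^2-\E_{(u,v)\sim E}z(u)z(v)$.

A \emph{unique games instance} has a finite alphabet $\Sigma$ and a permutation $\phi_{uv}$ of $\Sigma$ on each edge. An assignment $x\in\Sigma^V$ \emph{satisfies} $(u,v)$ if $x_v=\phi_{uv}(x_u)$, and $\val(x)$ is the probability that it satisfies a random edge. The value of the instance is $\max_x\val(x)$. The instance is \emph{affine} if $\Sigma$ is an abelian group and each constraint reads $x_u-x_v=a_{uv}$.

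\paragraph{Pseudoexpectations.}
A function of $X\in\Sigma^V$ has \emph{degree at most $d$} if it is a linear combination of functions that each depend on at most $d$ coordinates. A \emph{degree-$8$ pseudoexpectation} is a linear functional $\pE$ on the functions of degree at most $8$, such that $\pE\,1=1$ and $\pE\,q^2\ge0$ whenever $\deg q\le4$. These are the feasible points of the standard SoS relaxation. The \emph{value} of $\pE$ is $\pE\,\val(X)$, and $\pPr[\mathcal E]$ stands for $\pE\,\Ind[\mathcal E]$.

\paragraph{Two independent samples.}
A function of a pair $(X,X')$ has degree at most $d$ if it is a linear combination of products $p(X)p'(X')$ with $\deg p,\deg p'\le d$. We extend $\pE$ linearly to such functions, for $d=8$, by $\pE[p(X)p'(X')]=\pE[p]\,\pE[p']$. We write $F\preceq F'$ if $F'-F$ is a sum of squares of functions of degree at most $4$.

\begin{fact}\label{fact:sos}
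\emph{(a)} If $F\preceq F'$, then $\pE F\le\pE F'$.
\emph{(b)} If $F\le F'$ pointwise, and $F'-F$ depends only on the labels that $X$ and $X'$ give to four fixed vertices, then $F\preceq F'$.
\end{fact}
\begin{proof}
(a) Let $(m_i)$ be a basis for the functions of $X$ of degree at most $4$. The matrix $M=(\pE\,m_im_j)_{ij}$ is positive semidefinite. For $q=\sum_{ij}c_{ij}m_i(X)m_j(X')$ we get $\pE\,q^2=c^{\top}(M\otimes M)c\ge0$. (b) The function $\sqrt{F'-F}$ has degree at most $4$.
\end{proof}

In particular, $\pPr$ is a true probability distribution on the labels of any four vertices.

\section{Overview of our techniques}\label{sec:overview}

Suppose that $X$ and $X'$ both satisfy a $1-\eps$ fraction of an affine game. The \emph{shift partition} of \cite{BBKSS} has the parts
\[
S_s=\{u: X_u-X'_u=s\},\qquad s\in\Sigma .
\]
An edge satisfied by both assignments stays inside a part, so few edges are cut. In a small-set expander, some parts must therefore be large. This alone is not enough for rounding: ``large'' means measure about $1/C$, which may be far below $\eps$, so a large part could contain only violated edges. That is why \cite{BBKSS} remove the vertices of low local value.

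We instead measure a part by the weight of the satisfied edges inside it.

\begin{definition}\label{def:local}
A set $S=S(X,X')\subseteq V$ is \emph{local} if, for each vertex $u$, whether $u\in S$ depends only on $X_u$ and $X'_u$. For such a set, let
\[
h_S(u,v)=\Ind[u,v\in S\text{ and }X\text{ satisfies }(u,v)],\qquad
\sat(S)=\E_{(u,v)\sim E}h_S(u,v),\qquad \vol(S)=\pi(S).
\]
\end{definition}

Our potential is $\sum_s\sat(S_s)^2$. It already has low degree, and it bounds the rounded value from below by a containment of events. To show that it is large, we apply the certificate \eqref{eq:cert} to the function $g(u)=\E_{v\sim u}h_S(u,v)$. This function is not Boolean, and we make no attempt to round it. It suffices that $g$ is close in $\ell_2$ to the indicator of $S$, which is exactly Boolean.

\section{Rounding instances with large potential}\label{sec:round}

In this section and the next, the instance is affine.

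\begin{algo}[Condition \& Round]\label{alg:round}
Given a degree-$8$ pseudoexpectation, pick a root $r\sim\pi$. Then choose the labels $x_u$ independently, with $\Pr[x_u=b]=\pPr[X_u-X_r=b]$.
\end{algo}

If $\pE$ is invariant under global shifts, then $\pPr[X_u-X_r=b]=\pPr[X_u=b\mid X_r=0]$, and this is Algorithm 3.1 of \cite{BBKSS}. We do not need that invariance.

\begin{lemma}\label{lem:round}
The output of Algorithm~\ref{alg:round} satisfies $\E\val(x)\ge\Phi$, where $\Phi:=\sum_{s\in\Sigma}\pE\,\sat(S_s)^2$.
\end{lemma}
\begin{proof}
For two edges $(r,r')$ and $(u,v)$, let $H=\sum_s h_{S_s}(r,r')\,h_{S_s}(u,v)$. Then $\Phi$ is the average of $\pE H$ over two independent random edges. So it suffices to show that, with root $r$, the output satisfies $(u,v)$ with probability at least $\pE H$.

The parts are disjoint, so $H\in\{0,1\}$. If $H=1$, then $r$ and $u$ lie in the same part, which means that $X_u-X_r=X'_u-X'_r$. Also $X_v=X_u-a_{uv}$. Hence
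\[
H\le\sum_{b\in\Sigma}\Ind[X'_u-X'_r=b]\cdot\Ind[X_v-X_r=b-a_{uv}].
\]
Only four vertices are involved, so Fact~\ref{fact:sos} gives
\[
\pE H\le\sum_{b\in\Sigma}\pPr[X_u-X_r=b]\cdot\pPr[X_v-X_r=b-a_{uv}].
\]
For $u\ne v$, the right side is exactly the probability that $x$ satisfies $(u,v)$. A loop is satisfied either always, in which case we use $\pE H\le1$, or never, in which case $H=0$.
\end{proof}

\section{Certifiable Small-Set Expanders}\label{sec:sse}

From now on, $G$ is $(\lambda,C,D)$-certifiably hypercontractive with $\lambda\in(0,2)$.

\begin{theorem}\label{thm:round}
Given a degree-$8$ pseudoexpectation of value $1-\eps$ with $\eps\le\lambda/48$, Algorithm~\ref{alg:round} outputs an assignment of expected value at least $\frac{1}{8C}$.
\end{theorem}

The certificate enters only through the following inequality, which we prove in Section~\ref{sec:key}. It holds whether or not the instance is affine.

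\begin{lemma}\label{lem:key}
For every local set $S$,
\[
16C\cdot\sat(S)^2\;\succeq\;3\,\vol(S)-8\left(1+\tfrac1\lambda\right)\bigl(\vol(S)-\sat(S)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The parts $S_s$ are local sets, and $\sum_s\vol(S_s)=1$. An edge satisfied by both $X$ and $X'$ lies inside a part, so
\[
\sum_s h_{S_s}(u,v)\ge\Ind[X\text{ satisfies }(u,v)]+\Ind[X'\text{ satisfies }(u,v)]-1 .
\]
By Fact~\ref{fact:sos}, averaging over edges gives $\sum_s\pE\,\sat(S_s)\ge1-2\eps$. Now sum Lemma~\ref{lem:key} over $s$ and apply $\pE$. Since $(1+\frac1\lambda)\eps\le\frac{\lambda+1}{48}\le\frac1{16}$, we get
\[
16C\,\Phi\ge3-16\left(1+\tfrac1\lambda\right)\eps\ge2 .
\]
Lemma~\ref{lem:round} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the degree-$8$ relaxation to within $\frac{\lambda}{48}-\frac{\lambda}{50}$ of its optimum (Appendix~\ref{app:sos}), and apply Theorem~\ref{thm:round}. To derandomize, try every root, and fix the independent labels one at a time by the method of conditional expectations.
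\end{proof}

\subsection{Bounding the satisfied weight of a local set}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We drop $S$ from the notation, write $P=P_\lambda$, and put
\[
f(u)=\Ind[u\in S],\qquad g(u)=\E_{v\sim u}h(u,v),\qquad y=Pg .
\]
As functions of $(X,X')$, each $f(u)$ has degree at most $1$, and each $h(u,v)$, $g(u)$ and $y(u)$ has degree at most $2$.

\emph{Step 1: $y$ has small $4$-norm.} Since $h^2=h$,
\begin{equation}\label{eq:var}
\sat-\|g\|_2^2=\E_{(u,v)\sim E}\bigl(h(u,v)-g(u)\bigr)^2,\qquad
\sat+\|g\|_2^2=\E_{(u,v)\sim E}\bigl(h(u,v)^2+g(u)^2\bigr).
\end{equation}
Both are sums of squares of functions of degree at most $2$. Multiplying them gives $\|g\|_2^4\preceq\sat^2$. Next substitute $z=g$ in \eqref{eq:cert}, where each $q_i(g)$ has degree at most $4$. We obtain
\begin{equation}\label{eq:four}
\|y\|_4^4\preceq C\|g\|_2^4\preceq C\cdot\sat^2 .
\end{equation}

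\emph{Step 2: $y$ is close to $f$.} The operators $\frac1\lambda L-(\mathrm{Id}-P)$ and $\mathrm{Id}-P$ are positive semidefinite, so their quadratic forms are sums of squares of linear forms. By Pythagoras,
\[
\|f-y\|_2^2=\|f-Pf\|_2^2+\|P(f-g)\|_2^2\preceq\tfrac1\lambda\langle f,Lf\rangle+\|f-g\|_2^2 .
\]
Since $h(u,v)\le f(u)f(v)$, Fact~\ref{fact:sos}(b) gives $\langle f,Lf\rangle=\vol-\E_{(u,v)\sim E}f(u)f(v)\preceq\vol-\sat$. Since $fg=g$, the first identity in \eqref{eq:var} gives $\|f-g\|_2^2=\vol-2\,\sat+\|g\|_2^2\preceq\vol-\sat$. Thus
\begin{equation}\label{eq:two}
\|f-y\|_2^2\preceq\left(1+\tfrac1\lambda\right)(\vol-\sat).
\end{equation}

\emph{Step 3: combining the two bounds.} For $f\in\{0,1\}$ and $y\in\R$,
\begin{equation}\label{eq:identity}
16y^4+8(f-y)^2-3f=(4y^2-f)^2+4\bigl(f(2y-1)\bigr)^2+8\bigl((1-f)y\bigr)^2 .
\end{equation}
Indeed, both sides equal $16y^4+8y^2$ when $f=0$, and $16y^4+8y^2-16y+5$ when $f=1$. Apply this to $f(u)$ and $y(u)$. The functions being squared have degree at most $4$, so averaging over $u\sim\pi$ gives
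\[
16\|y\|_4^4+8\|f-y\|_2^2\succeq3\,\vol .
\]
The lemma now follows from \eqref{eq:four} and \eqref{eq:two}.
\end{proof}

\section{UG with arbitrary permutation constraints}\label{sec:general}

A general game has no shift partition. We apply Lemma~\ref{lem:key} instead to sets on which $X$ and $X'$ agree, weighted to compensate for labels that rarely collide. Write $p_u(a)=\pPr[X_u=a]$.

\begin{algo}\label{alg:general}
Pick a root $r\sim\pi$ and a label $a\sim p_r$. Then choose the labels $x_u$ independently, with $\Pr[x_u=b]=\pPr[X_u=b\mid X_r=a]$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As before, take a degree-$8$ pseudoexpectation of value $1-\eps$ with $\eps\le\lambda/48$. For real $t>0$ define the local set
\[
T_t=\{u: X_u=X'_u\ \text{ and }\ 0<p_u(X_u)\le1/t\}.
\]
It changes at only finitely many values of $t$, and it is empty for large $t$. So the integrals below, all over $(0,\infty)$, are finite sums.

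\emph{Total volume.} Since $\int\Ind[p\le1/t]\,dt=1/p$ for $p>0$,
\[
\int\pE\,\vol(T_t)\,dt=\E_{u\sim\pi}\sum_{a:\,p_u(a)>0}\frac{p_u(a)^2}{p_u(a)}=1 .
\]

\emph{Total satisfied weight.} Fix an edge $(u,v)$. For a label $a$, put
\[
c=\pPr[X_u=a,\ X_v=\phi_{uv}(a)],\qquad p=p_u(a),\qquad p'=p_v(\phi_{uv}(a)),\qquad m=\max(p,p').
\]
We have $h_{T_t}(u,v)=1$ exactly when, for some $a$ with $0<p,p'\le1/t$, both samples give $(u,v)$ the labels $(a,\phi_{uv}(a))$. So $a$ contributes $c^2/m$ to $\int\pE\,h_{T_t}(u,v)\,dt$, read as $0$ if $c=0$. Since $c\le\min(p,p')$,
\[
c^2/m\ge2c-m\ge3c-p-p'.
\]
Summed over $a$, the right side is $3\,\pPr[X\text{ satisfies }(u,v)]-2$. Averaging over edges gives $\int\pE\,\sat(T_t)\,dt\ge1-3\eps$. Lemma~\ref{lem:key}, integrated over $t$, now yields
\begin{equation}\label{eq:genpot}
16C\int\pE\,\sat(T_t)^2\,dt\ge3-24\left(1+\tfrac1\lambda\right)\eps\ge\tfrac32 .
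\end{equation}

\emph{Rounding.} For two edges $(r,r')$ and $(u,v)$, the product $h_{T_t}(r,r')\,h_{T_t}(u,v)$ is at most
\[
\sum_{a,b}\Ind[0<p_r(a)\le1/t]\cdot\Ind[X'_r=a,\ X'_u=b]\cdot\Ind[X_r=a,\ X_u=b,\ X_v=\phi_{uv}(b)].
\]
By Fact~\ref{fact:sos}, the integral of its pseudoexpectation is at most
\[
\sum_{a:\,p_r(a)>0}p_r(a)\sum_b\pPr[X_u=b\mid X_r=a]\cdot\pPr[X_u=b,\ X_v=\phi_{uv}(b)\mid X_r=a].
\]
Each inner summand is at most the probability that Algorithm~\ref{alg:general}, given $r$ and $a$, sets $x_u=b$ and $x_v=\phi_{uv}(b)$. For $u\ne v$, drop the event $X_u=b$ from the second factor. For $u=v$, that factor is at most $1$, and vanishes unless $\phi_{uv}(b)=b$.

Averaging over both edges and using \eqref{eq:genpot}, we get $\E\val(x)\ge\int\pE\,\sat(T_t)^2\,dt\ge\frac{3}{32C}$. We derandomize as before, trying every pair $(r,a)$.
\end{proof}

As an example, consider the $\alpha$-noisy hypercube, whose random walk flips each coordinate of a point of $\{\pm1\}^d$ independently with probability $\alpha$.

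\begin{corollary}
Let $0<\alpha<\frac12$ and $0<\eps\le\frac1{100}$. For any unique game of value at least $1-\eps$ on the $\alpha$-noisy hypercube, an assignment of value at least $\frac3{32}\cdot9^{-50\eps/\alpha}$ can be found in polynomial time.
\end{corollary}
\begin{proof}
Take $\lambda=50\eps\le\frac12$. Characters of degree $j$ have Laplacian eigenvalue $1-(1-2\alpha)^j$. If this is at most $\lambda$, then $e^{-2\alpha j}\ge1-\lambda\ge e^{-2\lambda}$. So $P_\lambda$ projects onto the polynomials of degree at most $k$, for some $k\le\lambda/\alpha$. For this projector, \eqref{eq:cert} holds with $C=9^k$ by \cite[Lemma 5.1]{BBH}. Apply Theorem~\ref{thm:general}.
\end{proof}

\appendix

\section{Sum-of-squares Background}\label{app:sos}

The material here is standard. The usual relaxation has variables $X_{u,a}=\Ind[X_u=a]$, subject to $X_{u,a}^2=X_{u,a}$, $X_{u,a}X_{u,b}=0$ for $a\ne b$, and $\sum_aX_{u,a}=1$. Fix a label $0\in\Sigma$. Without raising the degree, these constraints reduce every polynomial to a combination of monomials $\prod_{u\in U}X_{u,a_u}$ with all $a_u\neq0$. Such monomials are linearly independent functions on $\Sigma^V$. So our definition of a pseudoexpectation agrees with the usual one.

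Use the pseudoexpectations of these monomials, for $1\le|U|\le8$, as coordinates. The feasible set is given by one positive semidefiniteness constraint of size $(|V||\Sigma|)^{O(1)}$. Every coordinate lies in $[-1,1]$ by Cauchy--Schwarz, since each monomial is a product of two $0/1$-valued monomials of degree at most $4$. The uniform distribution on $\Sigma^V$ has a positive definite moment matrix with rational entries of polynomial bit length. Hence the feasible set contains a ball of radius $2^{-\mathrm{poly}(|V||\Sigma|)}$ around this point.

Under these conditions, the ellipsoid method \cite{GLS} finds a feasible point within $\eta$ of the optimum in time polynomial in the input length and $\log(1/\eta)$. Evaluation at an assignment is feasible, so the optimum is at least the value of the instance.

\end{document}
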